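\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumitem,geometry,thmtools,mathrsfs,hyperref}

\declaretheorem[name=Definition,style=definition,qed=$\dashv$,numberwithin=section]{dfn}
\declaretheorem[name=Fact,style=plain,sibling=dfn]{fact}
\declaretheorem[name=Theorem,style=plain,sibling=dfn]{tm}
\declaretheorem[name=Lemma,style=plain,sibling=dfn]{lem}
\declaretheorem[name=Corollary,style=plain,sibling=dfn]{cor}
\declaretheorem[name=Conjecture,style=plain,sibling=dfn]{conj}
\declaretheorem[name=Remark,style=definition,sibling=dfn]{rem}
\declaretheorem[name=Claim,style=plain]{clm}

\newcommand{\RR}{\mathbb R}
\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\cHull}{\mathrm{cHull}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Coll}{\mathrm{Col}}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\lh}{\mathrm{lh}}
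\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\triangleleft}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\core}{\mathfrak C}
\newcommand{\es}{\mathbb E}
\newcommand{\Jj}{\mathcal J}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Uu}{\mathcal U}
\newcommand{\Xx}{\mathcal X}
\newcommand{\Cc}{\mathscr C}
\newcommand{\Ii}{\mathscr I}
\newcommand{\Ee}{\mathscr E}

\begin{document}
\title{Master codes and the largest countable $\Pi^1_3$ set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $C_3$ conjecture says that each real in the largest countable $\Pi^1_3$ set is $\Delta^1_3$-equivalent to a master code of $M_2$. We prove this for the reals which belong to the first \emph{reflecting sharp}, a relative of the ladder mice, and for the corresponding interval of degrees above each master code. The mice covered include ones which are closed under $M_1^\#$ below a Woodin cardinal. We do not settle the full conjecture.

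The proof has two parts. The first is a maximal backgrounded construction inside $M_1(y)$. The second moves this construction to a background over which the given real of $C_3$ computes the next sharp.
\end{abstract}

\tableofcontents

\section{Introduction}

We work in ZFC with a proper class of Woodin cardinals. For reals $x,y$, write $x\leq_3y$ if $x$ is $\Delta^1_3(y)$, and $x\equiv_3y$ if $x\leq_3y\leq_3x$.

A mouse set theorem identifies the reals of some definability class with the reals of a mouse. The basic examples are $Q_3=\RR\cap M_1$ and $C_4=\RR\cap M_2$; see \cite{pwoim}. Rudominer, Woodin and Schlutzenberg have carried this correspondence to many levels of $L(\RR)$ \cite{mouse_sets,twms,rudo_ladder,ladder}. But it is still incomplete between $M_1$ and $M_2$. The reals there are stratified by $C_3$, the largest countable $\Pi^1_3$ set, which is Turing cofinal in $C_4$ and whose $\Delta^1_3$-degrees are wellordered \cite{kechris}. They are also stratified by the \emph{master codes}, that is, the premice $P\pins M_2$ with $\rho_\om^P=\om$. We identify a master code with the real which canonically codes it. Every master code belongs to $C_3$.

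\begin{conj}[The $C_3$ conjecture]\label{conj}
For each $x\in C_3$ there is a master code $P$ with $x\equiv_3P$.
\end{conj}

The problem is recorded in \cite[p.~13]{steel_intro} and \cite[\S1]{zhu}. The analogue for $C_1$ and $L$ follows from the analysis of $C_1$ by Guaspari, Kechris and Sacks; see \cite{kechris,sacks}. The instances of Conjecture \ref{conj} that we know of come from Q-theory. They cover the reals in $Q_3$ and the next degree, which is that of $M_1^\#$ \cite{qtheory,pwoim,zhu}, and they relativize. The difficulty begins with mice closed under $M_1^\#$. A new element of $C_3$ might then appear after all the reals of such a mouse, but before the mouse itself. We rule this out for the following mice.

\begin{dfn}\label{dfn:plain}
A \emph{Woodin sharp} is an active premouse $S$ with a Woodin cardinal $\delta^S$, such that the active extender of $S$ is the only one indexed above $\delta^S$. Let $\kappa^S$ be the least cardinal which is ${<\delta^S}$-strong via the extender sequence of $S$. We say that $S$ is \emph{reflecting} iff either $\rho_1^S\geq\kappa^S$ or $p_1^S\not\sub\kappa^S$.

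A premouse $P$ is \emph{plain} iff no $S\ins P$ is a reflecting Woodin sharp.
\end{dfn}

So an iterable Woodin sharp is reflecting just when it contains its own $\Sigma_1$ theory in parameters below $\zeta$, for each $\zeta<\kappa^S$. This should be compared with the ladder mice for admissible gaps in \cite[\S3]{ladder}. There a mouse operator is placed above a Woodin cardinal $\delta$, and the least such mouse with $\rho_1=\delta$ is a ladder. Here the operator is the sharp, and $\delta$ is lowered to the least strong cardinal.

A \emph{master code over} a real $z$ is defined using $M_2(z)$ in place of $M_2$.

\begin{tm}\label{tm:main}
Let $z\in\RR$ and let $P$ be a plain master code over $z$. Then $P\leq_3x\oplus z$ for every $x\in C_3(z)\setminus P$.
\end{tm}

\begin{cor}\label{cor:conj}
Let $x\in C_3$, and let $P_x$ be the least master code over which $x$ is definable. Then $x\equiv_3P_x$ in each of the following cases:
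\begin{enumerate}
\item\label{c:first} $x$ belongs to the least reflecting Woodin sharp $S\pins M_2$.
\item\label{c:rel} For some master code $P_0\leq_3x$, $x$ belongs to the least reflecting Woodin sharp $S$ with $P_0\pins S\pins M_2$.
\item\label{c:lim} $P_x|\om_1^{P_x}$ is closed under $M_1^\#$, and every reflecting Woodin sharp $S\ins P_x$ has height less than $\om_1^{P_x}$.\footnote{If every set is countable in $P$, we put $\om_1^P=\OR^P$.}
\end{enumerate}
\end{cor}

For example, let $P^*\pins M_2$ be the least Woodin sharp which is closed under $M_1^\#$ below its Woodin cardinal. A reflecting $S\pins M_2$ has this closure property, and so does its proper segment $\cHull_1^S(\emptyset)$. Hence $P^*$ is plain. The conjecture therefore holds for all reals of $P^*$, and $P^*$ has the next degree in $C_3$, just as $M_1^\#$ has the next degree after $Q_3$. The theorem also has a mouse set form.

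\begin{cor}\label{cor:mouse_set}
Let $y\in\RR$. Suppose that $P$ is the least master code with $P\not\leq_3y$, and that $P$ is plain. Then the Turing ideal generated by $\{x\in C_3\mid x\leq_3y\}$ is $\RR\cap P$.
\end{cor}

These results fall short of Conjecture \ref{conj}. Remark \ref{rem:limit} explains where the proof stops.

To prove Theorem \ref{tm:main} we must show that $P\in M_1(x)$. In \S\ref{sec:construction} we define a premouse $N$ inside $M_1(y)$, for any real $y$, using both background extenders and all the mice over cutpoints which $M_1(y)$ contains. A plain $P\notin M_1(y)$ iterates exactly to the sharp of $N$. This reduces the theorem to the case that $P$ is a Woodin sharp. That case is treated in \S\ref{sec:sharps}. We find a real $v$ which is strong enough that the construction over $v$ gives a non-dropping iterate of $P$, but weak enough that $x\notin M_1(v)$. For all reals $u$ with $x\notin M_1(u)$, we can compute $M_1^\#(u)$ from $x$ and $u$. This puts $P$ in a countable $\Sigma^1_3(x)$ set.

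Several ingredients are borrowed. Backgrounded constructions are used to obtain lightface capturing in Woodin's theorem \cite{twms}, and closing them under lower parts is familiar from the core model induction. The treatment of background extenders in Lemma \ref{lem:sound} is the usual proof that a constructed model does not move in a comparison; cf.~\cite{ssz}. Playing a thin set against the homogeneity of the collapse is a method of Hjorth \cite{hjorth}, also used in \cite{rudo_ladder,ladder}.

\section{Preliminaries}

Premice are Mitchell--Steel premice \cite{fsit,outline}. All of them are $2$-small, and hence tame. We write $W|\xi$ for the segment of $W$ of height $\xi$, $W||\xi$ for its passive reduct, and $\core(W)$ for $\core_\om(W)$. The iteration strategy of a master code $P$ is $\Sigma_P$. Trees are normal and maximal. Everything relativizes to a base real $z$, which we usually suppress. Projective statements are absolute to set generic extensions of $V$, and our large cardinal hypothesis holds there.

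\subsection{Q-theory}

\begin{fact}\label{fact}
Let $x,y\in\RR$.
\begin{enumerate}
\item\label{f:dst} $\Pi^1_3$ has the uniformization property, and is closed under quantifiers ``$\exists u\leq_3y$''. Each member of a countable $\Sigma^1_3(y)$ set is $\leq_3y$.
\item\label{f:linear} If $u,u'\in C_3(y)$ then $u\leq_3u'\oplus y$ or $u'\leq_3u\oplus y$.
\item\label{f:reflect} The relation ``$x\in Q_3(y)$'' is $\Pi^1_3$ and transitive, and it contains $\leq_3$. A $\Pi^1_3(y)$ set which meets $Q_3(y)$ has a member $\leq_3y$.
\item\label{f:mice} $Q_3(y)=\RR\cap M_1(y)$ and $C_3(y)\sub M_2(y)$. The relations ``$P$ is a master code over $y$'' and ``$s=M_1^\#(y)$'' are $\Pi^1_3$. The master codes over $y$ belong to $C_3(y)$.
\item\label{f:jump} If $x\in C_3(y)\setminus Q_3(y)$ then $M_1^\#(y)\leq_3x\oplus y$.
\end{enumerate}
\end{fact}

Parts \ref{f:dst}--\ref{f:mice} are in \cite{dst}, \cite{kechris}, \cite{qtheory} and \cite{pwoim} respectively. Part \ref{f:jump} combines the identification of the first degree of $C_3(y)\setminus Q_3(y)$ in \cite{qtheory} with the fact that this is the degree of $M_1^\#(y)$; see \cite{pwoim,zhu}.

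\subsection{Blocks and guided trees}

\begin{dfn}
An ordinal $\zeta<\OR^B$ is a \emph{strong cutpoint} of a premouse $B$ iff no extender $E$ of $B$, including the active one, has $\crit(E)\leq\zeta<\lh(E)$. We call $B$ a \emph{$\zeta$-block} iff $\zeta$ is a cardinal and strong cutpoint of $B$, and $B$, viewed as a premouse over $B|\zeta$, is sound, is iterable and projects to $B|\zeta$.
\end{dfn}

By comparison, the $\zeta$-blocks with a given $B|\zeta$ are linearly ordered by $\ins$. If $h\sub\Coll(\om,\zeta)$ is $V$-generic, we write $z_h$ for the natural real coding $(B|\zeta,h)$. For a $\zeta$-block $B$, the usual reorganization makes $B[h]$ a master code over $z_h$.

\begin{dfn}
Let $\Tt$ be an iteration tree and $\lambda<\lh(\Tt)$ a limit. We say that $\Tt$ is \emph{guided at $\lambda$} iff there is $Q\ins M^\Tt_\lambda$, extending $M(\Tt\rest\lambda)$ and with no extender indexed above $\delta=\delta(\Tt\rest\lambda)$, such that either $\delta$ is definably non-Woodin over $Q$ or $\rho_\om^Q<\delta$. The least such $Q$ is the \emph{Q-structure} at $\lambda$. We say that $\Tt$ is \emph{guided} iff it is guided at every limit $\lambda<\lh(\Tt)$.
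\end{dfn}

\begin{lem}\label{lem:plain_trees}
Let $P$ be a plain master code and let $\Tt$ be via $\Sigma_P$. Then every model of $\Tt$ is plain. If $\Tt$ is not guided at the limit $\lambda<\lh(\Tt)$, and $\delta=\delta(\Tt\rest\lambda)$, then $M^\Tt_\lambda$ is a Woodin sharp with Woodin cardinal $\delta$, and is a $\delta$-block.
\end{lem}
\begin{proof}
Plainness passes to segments. Iteration maps preserve the assertion that no proper segment is a reflecting Woodin sharp. If $i:W\to W'$ is an iteration map, then $W'$ is a Woodin sharp iff $W$ is. In that case $\rho_1^{W'}\leq i(\rho_1^W)$, $p_1^{W'}=i(p_1^W)$ and $\kappa^{W'}=i(\kappa^W)$. So all models are plain.

Suppose $\Tt$ is not guided at $\lambda$. Since $M^\Tt_\lambda$ projects below $\delta$, it has an active segment of height ${>\delta}$. Let $S$ be the least one. Then $\delta$ is Woodin in $S$, so $S$ is a Woodin sharp. It is not reflecting, so $\rho_1^S<\delta$. But $\delta$ is a cardinal of $M^\Tt_\lambda$, so $S=M^\Tt_\lambda$. The generators of $[0,\lambda)^\Tt$ lie below $\delta$, so $S$ is a $\delta$-block.
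\end{proof}

\begin{lem}\label{lem:cutpoint}
Let $S$ be a plain iterable Woodin sharp. Then there is $\zeta<\delta^S$ such that, letting $B=\cHull_1^S(\zeta+1)$:
\begin{enumerate}
\item $\zeta$ is a strong cutpoint of $S$, $B$ is a $\zeta$-block, $B|\zeta=S|\zeta$ and $\core(B)=\core(S)$;
\item if $h\sub\Coll(\om,\zeta)$ is $V$-generic then, as a premouse over $z_h$, $B[h]$ is a plain Woodin sharp and $B[h]=\Hull_1^{B[h]}(\emptyset)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\kappa=\kappa^S$. No $\mu<\kappa$ is ${<\kappa}$-strong in $S$, since it would then be ${<\delta^S}$-strong. So by the initial segment condition, the extenders of $S$ with critical point $\mu$ have their indices bounded by some $f(\mu)<\kappa$. As $S$ is not reflecting, we can choose an $S$-cardinal $\zeta_0<\kappa$ which is singular in $S$, is closed under $f$, and lies above $\rho_1^S$ and all elements of $p_1^S$. Let $\zeta=\zeta_0^{+S}$. Then $\zeta$ is a strong cutpoint of $S$.

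The hull defining $B$ includes $S|\zeta$ and $p_1^S$. So $B$ is a $\zeta$-block with the same first projectum, first standard parameter and core as $S$. It is a non-reflecting Woodin sharp, and $B|\delta^B\equiv S|\delta^S$, so it is plain. For segments above $\zeta$, passing to $B[h]$ affects neither being a Woodin sharp nor being reflecting. Finally, each ordinal ${\leq\zeta}$ is $\Sigma_1$-definable from $z_h$.
\end{proof}

\section{A maximal construction}\label{sec:construction}

\subsection{The construction}

Fix a real $y$. Let $M=M^y$ be the output of the $1$-small fully backgrounded $L[\es,y]$-construction of $V$, and let $\delta$ be its Woodin cardinal. We use the following standard properties; see \cite[\S\S11--12]{fsit} and \cite{pwoim}.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} $M$ is iterable and has a common iterate with $M_1(y)$. So $\RR\cap M=Q_3(y)$, and $M_1^\#(y)$ gives the theory of the indiscernibles of $M$. The Woodinness of $\delta$ is witnessed by extenders $E\in\es^M$ with $\nu(E)$ inaccessible in $M$.
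\item\label{M2} Let $E$ be such an extender, $\kappa=\crit(E)$ and $\lambda=\nu(E)$. Then there is an extender ultrapower map $j:V\to V'$ with critical point $\kappa$, such that $E\rest\lambda$ is the extender over $M$ derived from $j$. In particular, $\delta$ is a limit of measurable cardinals of $V$.
\item\label{M3} Let $\zeta<\delta$, let $h\sub\Coll(\om,\zeta)$ be $V$-generic and let $u\in\RR\cap M[h]$. Then $Q_3(u)\sub M[h]$. A $\Pi^1_3$ statement about $u$ holds in $V[h]$ iff $\Coll(\om,\delta)$ forces it over $M[h]$.
\end{enumerate}

\begin{lem}\label{lem:blocks}
The set of pairs $(B,\zeta)\in M|\delta$ such that $B$ is a $\zeta$-block is definable over $M$, uniformly in $y$. Moreover, let $B$ be any $\zeta$-block with $B|\zeta\in M|\delta$, and let $h\sub\Coll(\om,\zeta)$ be $V$-generic. If $B[h]\leq_3y\oplus z_h$ in $V[h]$, then $B\in M|\delta$.
\end{lem}
\begin{proof}
Being a block is a $\Pi^1_3$ property of generic codes, so the first assertion follows from \ref{M3}. For the second, \ref{M3} gives $B\in M[h]$. But $B$ is coded by a subset of $\zeta$ which lies in $V\cap M[h]$, and hence in $M$.
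\end{proof}

\begin{dfn}\label{dfn:C}
Let $\Cc$ be the least collection of premice in $M|\delta$ which contains the least premouse and has the following closure properties:
\begin{enumerate}[label=(\alph*)]
\item\label{r:seg} If $Q\in\Cc$ then all segments of $Q$, and their passive reducts, are in $\Cc$.
\item\label{r:lim} If $Q\in M|\delta$ is passive, has no largest proper segment, and has all its proper segments in $\Cc$, then $Q\in\Cc$.
\item\label{r:core} If $Q\in\Cc$ and $\core(Q)$ exists, then $\core(Q)$ and $\Jj(\core(Q))$ are in $\Cc$.
\item\label{r:ext} Let $E,\kappa,\lambda$ be as in \ref{M2}. Suppose that $Q\in\Cc$ and $Q=i_E^M(Q||\kappa)||\lambda$. If $\eta$ is a cardinal of $Q$, and $(Q||\eta,G)$ is an active premouse such that $G\rest\nu(G)$ is the restriction of $E\rest\nu(G)$ to $Q$, then $(Q||\eta,G)\in\Cc$.
\item\label{r:block} If $B\in M|\delta$ is a $\zeta$-block and $B|\zeta\in\Cc$, then $B\in\Cc$.\qedhere
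\end{enumerate}
\end{dfn}

The members of $\Cc$ are premice over the base real, not over $y$. By Lemma \ref{lem:blocks}, $\Cc$ is definable over $M$, uniformly in $y$.

For the rest of this section, fix a master code $P\notin M$. Let $\Ii$ be the class of all segments of models of trees on $P$ via $\Sigma_P$. For $Q\in\Ii$, there is a unique shortest such tree whose last model has $Q$ as a segment. It is formed by iterating away least disagreements with $Q$, and we call it \emph{the tree to $Q$}. It follows that:
\begin{equation}\label{eqn:unique}
\text{for passive }Q\text{, there is at most one }G\text{ such that }(Q,G)\text{ is active and in }\Ii.
\end{equation}
Indeed, $G$ must be on the sequence of the first model of the tree which agrees with $Q$ below $\OR^Q$.

We also recall that a model $M^\Tt_\alpha$ with $\alpha>0$ is unsound. If $[0,\alpha]^\Tt$ does not drop in model then its core is $P$. Otherwise its core is $M^{*\Tt}_{\beta+1}$, where $\beta+1$ is the last drop in model. In the latter case, letting $\gamma$ be the $\Tt$-predecessor of $\beta+1$,
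\begin{equation}\label{eqn:core}
M^\Tt_\gamma|\lh(E^\Tt_\gamma)\ins\core(M^\Tt_\alpha).
\end{equation}

\begin{lem}\label{lem:sound}
$\Cc\sub\Ii$.
\end{lem}
\begin{proof}
We check that $\Ii\cap M|\delta$ has the closure properties.

\ref{r:seg}: To obtain the passive reduct of an active $Q\in\Ii$, extend the tree to $Q$ by using the active extender of $Q$.

\ref{r:lim}: The trees to the proper segments of $Q$ extend one another. Take their union, and add the branch given by $\Sigma_P$ if the union has limit length. The last model $W$ satisfies $W||\OR^Q=Q$. Now apply \ref{r:seg}.

\ref{r:core}: If $Q$ is unsound, it is the last model of the tree to $Q$, so $\core(Q)\in\Ii$ by the remarks above. In any case, $\core(Q)$ is sound and is not $P$, since it is in $M$. So it is a proper segment of the last model of its tree, and $\Jj(\core(Q))\in\Ii$.

\ref{r:ext}: Take $j$ as in \ref{M2} and let $Q'=j(Q||\kappa)$. The factor map $i_E^M(Q||\kappa)\to Q'$ is elementary and is the identity below $\lambda$. So $Q'||\lambda=Q$, and the cardinals of $Q$ are cardinals of $Q'$.

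Let $\Tt$ be the tree to $Q$. As $\kappa$ is inaccessible, $\Tt\rest\kappa\sub V_\kappa$ and $M(\Tt\rest\kappa)=Q||\kappa$. The tree $\Uu=j(\Tt\rest(\kappa+1))$ is via $\Sigma_P$, and $M(\Uu\rest j(\kappa))=Q'$. As in the proof that comparisons terminate, $\kappa<^\Uu j(\kappa)$, and $i^\Uu_{\kappa,j(\kappa)}$ agrees with $j$ on the subsets of $\kappa$ in $Q'$. Let $H=E^\Uu_\gamma$ be the first extender used along $(\kappa,j(\kappa)]^\Uu$. Then
\begin{equation}\label{eqn:H}
H\rest\nu(H)\text{ is derived from }j,\qquad M^\Uu_\gamma||\lh(H)=Q'|\lh(H),\qquad\lh(H)\text{ is a cardinal of }Q'.
\end{equation}
So $G$ and $H$ are compatible. Neither is in $Q'$, because each collapses its own index. By the initial segment condition, neither can be a proper initial segment of the other. Hence $G=H$, and $(Q||\eta,G)\ins M^\Uu_\gamma$.

\ref{r:block}: Start with the tree to $B|\zeta$. As in \ref{r:core}, $B|\zeta$ is a proper segment of its last model. Let $W$ be the largest segment of that model in which $\zeta$ is a cardinal. If $W$ has an extender $F$ with $\crit(F)\leq\zeta<\lh(F)$, extend the tree by using the least such $F$. By the initial segment condition, all generators of $F$ are ${\leq\zeta}$. Now $\zeta$ is a cardinal of the new last model. Take this model as the new $W$, and repeat. The process stops after finitely many steps. For otherwise we would get a tree via $\Sigma_P$ of limit length, whose critical points are eventually ${\leq\zeta}$ and whose extenders eventually have length ${>\zeta}$, and such a tree has no cofinal branch.

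So we reach some $W\in\Ii$ with $W|\zeta=B|\zeta$, in which $\zeta$ is a cardinal and strong cutpoint. Either $W$ is a sound premouse projecting below $\zeta$, or it is the last model of a tree whose generators are all ${\leq\zeta}$. In both cases $W$ is a $\zeta$-block. So $B\ins W$ or $W\pins B$. But a proper segment of $B$ above $\zeta$ is sound, does not project below $\zeta$, and is not $P$. Hence $B\ins W$, and $B\in\Ii$.
\end{proof}

\begin{dfn}
Working in $M$, define $N=N^y$ by recursion on its levels. Begin with the least premouse. If $N|\xi$ is sound, let $N||(\xi+\om)=\Jj(N|\xi)$. Take unions at limits. Given $N||\xi$, let $N|\xi=(N||\xi,G)$ if there is an active premouse of this form in $\Cc$, and let $N|\xi=N||\xi$ otherwise. Stop on reaching height $\delta$ or an unsound level.
\end{dfn}

This is well defined by Lemma \ref{lem:sound} and (\ref{eqn:unique}). The definition does not mention $P$, and each level of height ${<\delta}$ is in $\Cc$.

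\subsection{The iteration to \texorpdfstring{$N$}{N}}

\begin{lem}\label{lem:N}
$N$ has height $\delta$, and $N=M(\Xx)$ for a tree $\Xx$ on $P$ via $\Sigma_P$, of length $\delta$. Let $b=\Sigma_P(\Xx)$. Then:
\begin{enumerate}
\item\label{n:core} No model of $\Xx$, nor $M^\Xx_b$, has its core in $\Cc$.
\item\label{n:sharp} There is a Woodin sharp $S\ins M^\Xx_b$ with $\delta^S=\delta$ and $S|\delta=N$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Tt$ be the tree to a level $N|\xi$, and let $\eta=\lh(E^\Tt_\gamma)$. Then $M^\Tt_\gamma||\eta=N||\eta$ but $M^\Tt_\gamma|\eta\neq N|\eta$. So $M^\Tt_\gamma|\eta\notin\Cc$, by the definition of $N$. Also $P\notin\Cc$. By (\ref{eqn:core}), no model of $\Tt$ has its core in $\Cc$. If $N|\xi$ were unsound, it would be the last model of $\Tt$, contradicting rule \ref{r:core}. So the recursion reaches height $\delta$.

Let $\Xx$ be the union of these trees. It has length $\delta$, because $\delta$ is a limit of inaccessibles. The argument just given also applies to $M^\Xx_b$, which proves part \ref{n:core}.

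Suppose that $M^\Xx_b$ has no extender indexed above $\delta$. Then it is a level of $L[N]$, so it is in $M$, and $C=\core(M^\Xx_b)\in M|\delta$. In $M$, take an elementary substructure $X$ of a sufficiently large level, of size ${<\delta}$, with $C\cup\{C,N,M^\Xx_b\}\sub X$ and $X\cap\delta=\bar\delta<\delta$. The collapse of $M^\Xx_b$ is a premouse which is a level of $L[N||\bar\delta]$, and its core is $C$. By rules \ref{r:lim} and \ref{r:core}, this premouse is in $\Cc$, and hence so is $C$. This contradicts part \ref{n:core}.

So let $S\ins M^\Xx_b$ be the least active segment above $\delta$. Its universe is a level of $L[N]$, so it is included in $M$, and its bounded subsets of $\delta$ are in $N$. We show that $\delta$ is Woodin in $S$. Let $A\in S$ with $A\sub\delta$. Since $\delta$ is Woodin in $M$, there is $\kappa<\delta$ such that, for cofinally many $\lambda<\delta$, there are $E,j$ as in \ref{M2} with
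\[ i_E^M(N|\kappa)||\lambda=N|\lambda\quad\text{and}\quad i_E^M(A\cap\kappa)\cap\lambda=A\cap\lambda. \]
Let $H$ be as in (\ref{eqn:H}), for $Q=N|\lambda$. If $\lh(H)<\lambda$, then $(N||\lh(H),H)\in\Cc$ by rule \ref{r:ext}. So $N|\lh(H)$ is active, which is impossible as $\lh(H)$ is a cardinal of $N$. Hence $\lh(H)\geq\lambda$. Since $\lambda$ is a limit of cardinals of $j(N|\kappa)$, we get $\nu(H)\geq\lambda$. By the initial segment condition, $H\rest\xi\in N$ for every sufficiently large $N$-cardinal $\xi<\lambda$. As $\lambda$ varies, these extenders show that $\kappa$ is ${<\delta}$-$A$-strong in $S$.
\end{proof}

\begin{dfn}
With $S$ as in Lemma \ref{lem:N}, let $t(y)=\Th_{\Sigma_1}^S(\emptyset)$.
\end{dfn}

\begin{lem}\label{lem:t}
$t(y)$ is the $\Sigma_1$ theory of a master code. There is a recursive operator $\Phi$, independent of $y$ and $P$, such that $t(y)=\Phi(M_1^\#(y))$.
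\end{lem}
\begin{proof}
The master code is $\cHull_1^S(\emptyset)$. The theory $t(y)$ is recursive in the theory of the indiscernibles of $L[N]$, in the parameter $N$. Since $N$ is uniformly definable over $M$, the second assertion follows from \ref{M1}.
\end{proof}

\begin{lem}\label{lem:missing}
Suppose that $P$ is plain. Then $\Xx$ is guided and $M^\Xx_b=S$. Moreover, if $\zeta$ and $B=\cHull_1^S(\zeta+1)$ are as in Lemma \ref{lem:cutpoint}, then $B|\zeta\in M|\delta$ but $B\notin M|\delta$.
\end{lem}
\begin{proof}
Suppose $\Xx$ is not guided at $\lambda<\delta$. By Lemma \ref{lem:plain_trees}, $M^\Xx_\lambda$ is the sharp of $N|\delta(\Xx\rest\lambda)$, and is a block. Since $M|\delta$ is closed under sharps, $M^\Xx_\lambda\in\Cc$ by rule \ref{r:block}. Then its core is in $\Cc$, contradicting Lemma \ref{lem:N}.

By the existence of $S$, the tree $\Xx^\frown b$ is not guided at $\delta$. So $M^\Xx_b=S$ and $S$ is plain, again by Lemma \ref{lem:plain_trees}. We have $B|\zeta=N|\zeta\in\Cc$. If $B\in M|\delta$, then $B\in\Cc$, and hence $\core(M^\Xx_b)=\core(B)\in\Cc$, a contradiction.
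\end{proof}

\section{Woodin sharps}\label{sec:sharps}

In this section we prove the following case of Theorem \ref{tm:main}.

\begin{tm}\label{tm:sharp}
Let $P$ be a plain master code over $z$, which is a Woodin sharp with $P=\Hull_1^P(\emptyset)$. Then $P\leq_3x\oplus z$ for every $x\in C_3(z)\setminus P$.
\end{tm}

We suppress $z$ again. We first describe a class of premice which resemble $P|\delta^P$ enough to be iterable along guided trees. Their sharps need not be iterable.

\subsection{Good bases}

\begin{dfn}
A \emph{base} is a countable passive premouse $R$ such that $\OR^R$ is Woodin in $L[R]$, and every bounded subset of $\OR^R$ in $L[R]$ is in $R$. We write $L_\gamma[R]$ for the premouse of height $\OR^R+\om\gamma$ which extends $R$ with no further extenders. Let $R,R'$ be bases.
\begin{enumerate}[label=--]
\item $R$ is \emph{good} iff $L_\gamma[R]$ is $(0,\om_1,\om_1+1)$-iterable for every $\gamma<\om_1$.
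\item $R\preceq R'$ iff for every ordinal $\gamma>0$ there is $\gamma'$ such that, after collapsing $\gamma$, there is an elementary embedding $L_\gamma[R]\to L_{\gamma'}[R']$ sending $R$ to $R'$.
\item $R'$ is an \emph{outcome} of $R$ iff there is a countable guided tree $\Tt$ on $R$ such that $R'$ is either the last model of $\Tt$ or $M(\Tt)$.\qedhere
\end{enumerate}
\end{dfn}

Being a base is $\Pi^1_2$ in the codes, and for bases, being an outcome is $\Sigma^1_2$. The relation $R\preceq R'$ is absolute to any inner model in which $R,R'$ are countable, by the absoluteness of wellfoundedness. So it can be read off from the sharp of a code for $(R,R')$. Thus all three notions, base, outcome and $\preceq$, are $\Delta^1_3$ and absolute to such inner models.

\begin{lem}\label{lem:good}
Let $R$ be a good base. Then:
\begin{enumerate}
\item\label{g:models} Every model of a countable guided tree on $R$ is $(0,\om_1+1)$-iterable.
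\item\label{g:out} Every outcome of $R$ is good.
\item\label{g:hull} Every base $R_0\preceq R$ is good.
\end{enumerate}
\end{lem}
\begin{proof}
For part \ref{g:hull}, note that if $\gamma$ is countable then we can take $\gamma'$ countable. Now pull back a strategy.

Let $\Tt$ be a countable guided tree on $R$. Take any $\gamma<\om_1$ which is closed under ordinal multiplication and is above the heights of all models of $\Tt$ and their supremum. Let $\Lambda$ be a strategy for $L_\gamma[R]$. We claim that $\Tt$, regarded as a tree $\Tt^+$ on $L_\gamma[R]$, is via $\Lambda$.

Suppose this holds below a limit $\lambda<\lh(\Tt)$. Let $c=\Lambda(\Tt^+\rest\lambda)$, let $W=M_c^{\Tt^+}$, and let $Q$ be the Q-structure of $\Tt$ at $\lambda$. Then $W$ has no extender indexed in $(\delta(\Tt\rest\lambda),\OR^Q]$. For the least one would give an iterable Woodin sharp over $M(\Tt\rest\lambda)$, and iterating its active extender would show that $M(\Tt\rest\lambda)$ is a base, contrary to the choice of $Q$. So $Q\ins W$ or $W\pins Q$. If $c$ drops then $W$ is unsound, and otherwise $\OR^W\geq\gamma$. Hence $Q\ins W$. By the uniqueness of the branch with a given Q-structure \cite[\S6]{outline}, $c=[0,\lambda)^\Tt$.

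This proves the claim. It gives part \ref{g:models}, and part \ref{g:out} for last models. Now suppose that $\Tt$ has limit length and $R'=M(\Tt)$ is a base. Let $W$ be the model given by the branch $\Lambda(\Tt^+)$. If $W$ has an extender indexed above $\OR^{R'}$, then the least one gives an iterable Woodin sharp over $R'$, and $L_\gamma[R']$ is a segment of one of its iterates. Otherwise $W$ is a level of $L[R']$. It then does not project below $\OR^{R'}$, so the branch does not drop, and $L_\gamma[R']\ins W$. In both cases $L_\gamma[R']$ is iterable. As $\gamma$ can be taken arbitrarily large, $R'$ is good.
\end{proof}

\subsection{Changing the background}

\begin{proof}[Proof of Theorem \ref{tm:sharp}]
Fix $x\in C_3\setminus P$. By Fact \ref{fact}(\ref{f:linear}) we may assume that $x\leq_3P$. Call a real $u$ \emph{free} iff $x\notin Q_3(u)$. If $u$ is free then $P\notin M^u$, so \S\ref{sec:construction} applies to $u$ and $P$.

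Let $R=P|\delta^P$. Iterating the active extender of $P$ shows that $R$ is a good base. The same holds for the image of $R$ in any countable non-dropping iterate of $P$.

\begin{clm}\label{clm:free}
There are a free real $v$ and a $\Sigma^1_3(v)$ set $\Ee$ of good bases such that $R\in\Ee$.
\end{clm}
\begin{proof}
We regard a real $e$ as coding a sequence $\langle(e)_i\rangle_{i<\om}$. Consider the $\Pi^1_3$ relation
\[ u\leq_3v\oplus e\ \wedge\ u\in C_3\ \wedge\ \forall i\ [u\neq(e)_i]. \]
Let $U(v,e,u)$ be a $\Pi^1_3$ relation which uniformizes it in the variable $u$. The relation
\[ \forall u'\leq_3v\oplus e\ \big[U(v,e,u')\implies u'=u\big] \]
is $\Sigma^1_3$. Write it as $\exists w\,\psi(v,e,u,w)$, with $\psi$ a $\Pi^1_2$ formula.

Suppose that $e$ enumerates $\RR\cap P$ and $v$ is not free. Then $x$ is an element of $C_3\cap Q_3(v\oplus e)$ which $e$ does not list. By Fact \ref{fact}(\ref{f:reflect}), there is such an element $\leq_3v\oplus e$, so $U(v,e,u)$ holds for exactly one $u$. Therefore, for such $e$ and $v$,
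\begin{equation}\label{eqn:psi}
\exists u,w\ \psi(v,e,u,w),\quad\text{and}\quad\forall u,w\ \big[\psi(v,e,u,w)\implies u\in C_3\setminus P\big].
\end{equation}

Let $v_0$ code $R$ and let $e_0$ enumerate $\RR\cap P$. Since $P$ is computed from $v_0^\#$, we have $x\leq_3v_0$. So by (\ref{eqn:psi}) we can fix $u_0,w_0$ with $\psi(v_0,e_0,u_0,w_0)$. Let $\Uu$ be the genericity iteration of $P$ which makes $(v_0,e_0,u_0,w_0)$ generic for the extender algebra at the image of $\delta^P$. It is countable and does not drop. Let $P'$ be its last model, $\delta'=\delta^{P'}$ and $R'=P'|\delta'$.

Then $R'$ is good and $\RR\cap L[R']=\RR\cap P$. The iteration map extends to an elementary embedding $L[R]\to L[R']$, so $R\preceq R'$. Also $R'$ is an outcome of $R$. This is clear if $\Uu$ is guided. Otherwise let $\lambda$ be least such that $\Uu$ is not guided at $\lambda$. By Lemma \ref{lem:plain_trees}, $\delta(\Uu\rest\lambda)$ is the Woodin cardinal of $M^\Uu_\lambda$. So $\Uu$ ends at $\lambda$, and $R'=M(\Uu\rest\lambda)$.

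Take $g_0\sub\Coll(\om,\delta')$ generic over $L[R']$ with $(v_0,e_0,u_0,w_0)\in L[R'][g_0]$. By absoluteness, $L[R'][g_0]$ satisfies:
\begin{quote}
There are reals $v,e,u,w$ such that $v$ codes a base $\bar R\preceq R'$, $R'$ is an outcome of $\bar R$, $e$ enumerates $\RR\cap R'$, and $\psi(v,e,u,w)$.
\end{quote}
The only parameter here is $R'$. By homogeneity, the statement holds in every $\Coll(\om,\delta')$-extension of $L[R']$. As $C_3$ is countable, and $L[R']$ has only countably many subsets of $\delta'$, we can choose a generic $g\in V$ with
\[ C_3\cap L[R'][g]\sub L[R']. \]
Let $v,e,u,w,\bar R$ witness the statement in $L[R'][g]$. By absoluteness they witness it in $V$. The choice of $g$ gives $u\notin C_3\setminus P$. So by (\ref{eqn:psi}), $v$ is free.

Let $\Ee$ be the set of bases $R_0$ such that $R_0\preceq R_1$ for some outcome $R_1$ of $\bar R$. This set is $\Sigma^1_3(v)$, and $R\in\Ee$, as witnessed by $R_1=R'$. Since $\bar R\preceq R'$, Lemma \ref{lem:good} shows that $\bar R$ is good, and then that every member of $\Ee$ is good.
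\end{proof}

Fix such $v$ and $\Ee$.

\begin{clm}\label{clm:t}
$t(v)=\Th_{\Sigma_1}^P(\emptyset)$.
\end{clm}
\begin{proof}
Let $M=M^v$, and let $N,\Xx,b,S,\zeta,B$ be as in Lemmas \ref{lem:N} and \ref{lem:missing}. Since $S=M^\Xx_b$, it suffices to see that $b$ does not drop.

First, if $[0,\alpha]^\Xx$ does not drop then $E^\Xx_\alpha$ is not the active extender of $M^\Xx_\alpha$. For otherwise $i^\Xx_{0\alpha}(R)\pins N$. Its sharp would then be in $M$, and this sharp computes $P$. So we can regard $\Xx$ as a tree on $R$. It is guided, and its dropping models are unchanged.

Suppose $b$ drops. Choose $\alpha\in b$ beyond all drops in model or degree, with $\crit(i^\Xx_{\alpha b})>\zeta$. Then $\zeta$ is a cardinal and strong cutpoint of $M^\Xx_\alpha$, and
\[ B=\cHull_1^{M^\Xx_\alpha}(\zeta+1). \]
Let $h\sub\Coll(\om,\zeta)$ be $V$-generic. In $V[h]$, consider all premice $W$ such that:
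\begin{enumerate}[label=--]
\item $W$ is a model of a countable guided tree on a member of $\Ee$, and
\item $W|\zeta=N|\zeta$, and $\zeta$ is a cardinal and strong cutpoint of $W$.
\end{enumerate}
Here $\Ee$ is interpreted by its $\Sigma^1_3(v)$ definition. Let $Y$ be the set of reals canonically coding $\cHull_1^W(\zeta+1)[h]$, as a premouse over $z_h$, for such $W$. Then $Y$ is $\Sigma^1_3(v\oplus z_h)$.

In $V$, the $\Sigma_1$ hull over a cardinal strong cutpoint of any model of a countable guided tree on a member of $\Ee$ is a block, by Lemma \ref{lem:good}. This is a projective statement, so it holds in $V[h]$. Hence $Y$ consists of master codes over $z_h$, and so is countable. Moreover $B[h]\in Y$. For $W=M^\Xx_\alpha$ witnesses this in a further extension where $\Xx\rest(\alpha+1)$ is countable, and the statement is absolute.

By Fact \ref{fact}(\ref{f:dst}), $B[h]\leq_3v\oplus z_h$. So $B\in M|\delta$ by Lemma \ref{lem:blocks}, contradicting Lemma \ref{lem:missing}.
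\end{proof}

Finally, let $Z=\{t(u)\mid u\text{ is free}\}$. By Lemma \ref{lem:t}, $Z$ is countable. If $u$ is free then $x\in C_3(u)\setminus Q_3(u)$, so $M_1^\#(u)\leq_3x\oplus u$ by Fact \ref{fact}(\ref{f:jump}). Therefore $t\in Z$ iff
\[ \exists u\ \Big[x\notin Q_3(u)\ \wedge\ \forall s\leq_3x\oplus u\ \big(s=M_1^\#(u)\implies t=\Phi(s)\big)\Big]. \]
So $Z$ is $\Sigma^1_3(x)$, and each of its members is $\leq_3x$. By Claim \ref{clm:t}, $\Th_{\Sigma_1}^P(\emptyset)\in Z$. Since $P=\Hull_1^P(\emptyset)$, it follows that $P\leq_3x$.
\end{proof}

\section{The main theorem}

\begin{lem}\label{lem:upgrade}
Let $P$ be a master code and $x\in C_3\setminus P$. If $P\in Q_3(x)$ then $P\leq_3x$.
\end{lem}
\begin{proof}
By Fact \ref{fact}(\ref{f:linear}) we may assume that $x\leq_3P$, so $x\in M_1(P)$. The segments of $M_1(P)$ which project to $\om$ reorganize into master codes. So there is a master code $P_1\in Q_3(P)\sub Q_3(x)$ with $x\in P_1$. The set of master codes containing $x$ is $\Pi^1_3(x)$. By Fact \ref{fact}(\ref{f:reflect}), we can therefore take $P_1\leq_3x$. Since $x\notin P$, we have $P\pins P_1$, so $P\leq_3x$.
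\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
We suppress $z$. By Lemma \ref{lem:upgrade}, it suffices to show that $P\in M=M^x$. Suppose not, and take $\zeta,B$ as in Lemma \ref{lem:missing}, for $y=x$. The reals of $B$ belong to an iterate of $P$, and hence to $P$. So $x\notin B$.

Let $h\sub\Coll(\om,\zeta)$ be $V$-generic. Since $x\in V\setminus B$, we have $x\notin B[h]$. In $V[h]$, $x\in C_3\sub C_3(z_h)$. By Lemma \ref{lem:cutpoint}, Theorem \ref{tm:sharp} applies there to $B[h]$, and gives $B[h]\leq_3x\oplus z_h$. So $B\in M|\delta$ by Lemma \ref{lem:blocks}. This contradicts Lemma \ref{lem:missing}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
Write $P=P_x$. We have $x\leq_3P$ and $x\notin P$, and we must show that $P\leq_3x$.

In case \ref{c:first}, $P\pins S$. So $P$ is plain and Theorem \ref{tm:main} applies.

In case \ref{c:rel}, we may assume that $P_0\pins P\pins S$. Then $P$ reorganizes into a plain master code over the real $P_0$. So $P\leq_3x\oplus P_0\leq_3x$.

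In case \ref{c:lim}, let $\zeta=\om_1^P$ and $M=M^x$. If $P_0\pins P$ is a master code, then $Q_3(P_0)\sub P$. So $x\not\leq_3P_0$, and hence $P_0\leq_3x$. By \ref{M3}, the stack of all master codes which lie in $M$ belongs to $M$. It follows that $P|\zeta\in M$. If $\zeta<\OR^P$, then $P$ is a $\zeta$-block, and $P[h]$ is plain over $z_h$ for $V$-generic $h\sub\Coll(\om,\zeta)$. Theorem \ref{tm:main} in $V[h]$, together with Lemma \ref{lem:blocks}, then gives $P\in M$. So in any case $P\in Q_3(x)$, and Lemma \ref{lem:upgrade} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mouse_set}]
If $x\in C_3$ and $x\leq_3y$, then $x\in P$, since otherwise $P\leq_3x\leq_3y$. Conversely, each real of $P$ is recursive in a finite Turing jump of some master code $P_0\pins P$. These jumps are in $C_3$, and are $\leq_3y$ by the minimality of $P$.
\end{proof}

\begin{rem}\label{rem:limit}
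Lemma \ref{lem:N} holds for every master code $P\notin M$, plain or not. But if the sharp $S$ which it produces is reflecting, then for each $\zeta<\kappa^S$, the hull $\cHull_1^S(\zeta+1)$ is already in $N$. None of these hulls has the same core as $M^\Xx_b$, so rule \ref{r:block} yields no contradiction. To prove Conjecture \ref{conj} along these lines, one would need a further closure rule for $\Cc$ which handles mice projecting to a point overlapped by extenders. We do not know such a rule.
\end{rem}

\end{document}
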